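\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\Nl}{N_{\rm loc}}
\newcommand{\Ng}{N_{\rm glob}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

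\title{Exact variable selection with heterogeneous signals:\\ The sharp threshold at every sparsity level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, including the constant, how many observations are needed to recover the support of a sparse regression vector under Gaussian design. Suppose that $s\le p/2$ of the $p$ coefficients are non-zero, that their magnitudes are at least $a$ and otherwise arbitrary, and that the noise has unit variance. For every scaling of $s$ and $a$ with $p$, the threshold is
\[
n^*=s+\max\left\{\frac{2(\sqrt{\log p}+\sqrt{\log s})^2}{a^2},\ \frac{2\log\binom ps}{\log(1+sa^2)}\right\}.
\]
Above $n^*$, best subset selection is model consistent, uniformly over all design covariances with smallest eigenvalue at least one. Below $n^*$, the worst-case error probability of every method tends to one, even for independent design. This extends a theorem of Roy, Tewari and Zhu, which requires $s=O(\log p)$ and independent design, and answers their questions about best subset selection under larger sparsity and under correlation. For independent design we also give a polynomial-time method that attains $n^*$ over an explicit range of signal strengths.
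\end{abstract}

\noindent\textbf{Keywords:} Best Subset Selection; Correlated Design; Heterogeneous Signals; Model Consistency; Phase Transition; Strong Converse.

\section{Introduction}

Suppose that we observe a design matrix $X\in\R^{n\times p}$ and a response
\begin{equation}\label{eq:model}
Y=X\beta+E.
\end{equation}
The rows of $X$ are independent copies of $x\sim\sfN_p(0,\Sigma)$ with $\Sigma$ positive definite, and $E\sim\sfN_n(0,I_n)$ is independent of $X$. The vector $\beta$ has $s$ non-zero entries, each of magnitude at least $a$. We wish to identify its support $\cS(\beta)$, and we judge an estimator $\widehat\cS$ by the probability that $\widehat\cS\ne\cS(\beta)$. The magnitudes have no upper bound, so weak and very strong signals may occur together.

The order of the required sample size has been studied extensively \citep{wainwright,fletcher,wang,rad,nt}. Exact constants are known in special regimes, such as fixed $s$ \citep{jin}, certain scalings with discrete coefficients \citep{scarlett}, and almost exact recovery of binary vectors \citep{gz,rxz}. Under general correlation, the known optimality results for best subset selection (BSS) hold up to multiplicative constants \citep{gao}.

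Our starting point is the work of \citet{roy}. They take $\Sigma=I_p$, $n=\lfloor p^k\rfloor$ with $0<k<1$, and $a^2=2r(\log p)/n$. Their Theorem 4.1 shows that BSS is model consistent for $r>1$, provided that $s\le C(k,r)\log p$. They also show that no method is consistent for $r<1$, and that an efficient method, ETS (Estimate Then Screen), succeeds for $r>1$ and $s=O(\log p)$. They ask what happens when $s$ grows faster than $\log p$, and when the design is correlated.

We prove three results.
\begin{enumerate}
\item BSS is model consistent above the sample size $n^*$ given in the abstract. This holds for every $1\le s\le p/2$, every $a>0$ and every $\Sigma\succeq I_p$, with no incoherence condition and no bound on the condition number.
\item Below $n^*$ the minimax error probability tends to one, even if it is known that $\Sigma=I_p$. Thus BSS has the optimal constant at every sparsity and signal strength, and independent design is asymptotically least favorable in this class.
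\item For $\Sigma=I_p$, a polynomial-time method attains $n^*$ when $s=p^{\vartheta+o(1)}$ with $\vartheta<1$ and $sa^2\le2\sqrt\vartheta/(1-\sqrt\vartheta)+o(1)$. This range includes sparsity of order $n/\log p$.
\end{enumerate}

Section \ref{sec:regime} defines the parameter class and the threshold. Section \ref{sec:bss} states the first two results and compares them with earlier work, and Section \ref{sec:alg} treats the efficient method. The proofs are in the supplementary material that follows the references.

\medskip\noindent\textbf{Notation.} We write $[p]=\{1,\dots,p\}$, and $\norm{\cdot}$ is the Euclidean or operator norm. For $D\subseteq[p]$, the matrix $X_D$ consists of the columns $X_j$ with $j\in D$, and $P_D$ is the orthogonal projection onto its column space $\col(X_D)$. The orthogonal projection onto a subspace $L$ is $\Pi_L$, and $L\ominus L'$ is the orthogonal complement of $L'$ in $L$. We write $M\succeq M'$ if $M-M'$ is positive semidefinite. The law of the data is $\pr_{\beta,\Sigma}$, or $\pr_\beta$ when $\Sigma=I_p$. All limits are taken as $p\to\infty$.

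\section{Minimum signal regime with arbitrary sparsity}\label{sec:regime}

Throughout, $n$, $s$ and $a$ may depend on $p$ in any way, subject to $1\le s\le p/2$ and $a>0$. The signal class is that of \citet{roy},
\[
\cM_s^a=\Big\{\beta\in\R^p:\ |\cS(\beta)|=s,\ \min_{j\in\cS(\beta)}|\beta_j|\ge a\Big\}.
\]
To allow correlation, we put
\[
\cG_s^a=\big\{(\beta,\Sigma):\ \beta\in\cM_s^a,\ \operatorname{Cov}(x_S\mid x_{S^c})\succeq I_s\ \text{ for }S=\cS(\beta)\big\}.
\]
The covariance condition is equivalent to $(\Sigma^{-1})_{SS}\preceq I_s$, so it holds whenever $\Sigma\succeq I_p$. It places no restriction on the correlations among inactive variables. The constant one is only a normalization. If the lower bound is $\omega I_s$ and the noise variance is $\sigma^2$, rescaling gives the results of Section \ref{sec:bss} with $\omega a^2/\sigma^2$ in place of $a^2$ and $\omega I_p$ in place of $I_p$.

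Let $H=\log\binom ps$, and define
\begin{equation}\label{eq:N}
\Nl=\frac{2(\sqrt{\log p}+\sqrt{\log s})^2}{a^2},\qquad
\Ng=\frac{2H}{\log(1+sa^2)},\qquad N^*=\max\{\Nl,\Ng\}.
\end{equation}
The threshold is $n^*=s+N^*$. The \emph{local} term $\Nl$ prevents the exchange of one weak signal for one inactive variable. The \emph{global} term $\Ng$ divides the entropy of the support by the information in one observation. The additional $s$ observations pay for the unknown values of the coefficients.

\section{Best subset selection}\label{sec:bss}

Given $s$, BSS returns the model of that size with the smallest residual sum of squares:
\[
\widehat\cS_{\rm best}\in\operatorname*{arg\,min}_{D\subseteq[p],\,|D|=s}R(D),\qquad R(D)=\norm{(I_n-P_D)Y}^2 .
\]
It does not use $a$, $\Sigma$ or the noise variance.

\subsection{Sufficient condition for exact recovery}

\begin{theorem}\label{thm:upper}
Fix $\delta\in(0,1)$. If $n\ge s+(1+\delta)N^*$, then
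\[
\lim_{p\to\infty}\ \sup_{(\beta,\Sigma)\in\cG_s^a}\pr_{\beta,\Sigma}\big(\widehat\cS_{\rm best}\ne\cS(\beta)\big)=0 .
\]
In particular, this holds if $n\ge(1+\delta)n^*$.
\end{theorem}

A competing model drops a set $A$ of true variables and adds a set $B$ of false ones. A union bound over the pairs $(A,B)$ loses the constant: for single exchanges it asks for about $4\log(ps)/a^2$ observations. To reach $\Nl$, the noise must be split into one part indexed by $A$ and another indexed by $B$. Correlation obstructs this, because the noise in the fitted coefficients of $A$ then depends on $B$.

Lemma \ref{lem:split} removes the obstruction. It finds a subset of $A$ that accounts for nearly all of the interaction with $B$, and shows that, given $B$, this subset has only $e^{O(|B|)}$ possible values. That factor is too small to affect the constant. Models far from the truth are handled by a separate volume estimate. The proof is in Section \ref{app:upper}.

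\subsection{Necessary condition for exact recovery}

The next theorem shows that no method improves on BSS.

\begin{theorem}\label{thm:lower}
Fix $\delta\in(0,1)$ and let $\Sigma=I_p$. Suppose that either
\[
\text{\rm(i)}\ \ n\le(1-\delta)n^*,\qquad\text{or}\qquad \text{\rm(ii)}\ \ s=o(p)\ \text{ and }\ n\le s+(1-\delta)N^*.
\]
Then, with the infimum over all estimators,
\[
\lim_{p\to\infty}\ \inf_{\widehat\cS}\ \sup_{\beta\in\cM_s^a}\pr_\beta\big(\widehat\cS\ne\cS(\beta)\big)=1 .
\]
\end{theorem}

For $s=o(p)$, the two theorems therefore determine the constant in $n-s$, even when $n-s$ is much smaller than $s$. The proof, in Section \ref{app:lower}, uses two heterogeneous priors. For the global term, the coefficients vary continuously in a short interval above $a$. For the local term, most coefficients are very large and a small fraction equal $a$.

In the parametrization of \citet{roy}, the theorems read as follows.

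\begin{corollary}\label{cor:r}
Let $a^2=2r(\log p)/n$ with $r>0$ fixed. Suppose that $\log s/\log p\to\vartheta\in[0,1)$ and $2s(\log p)/n\to\rho\in[0,\infty)$. Put
\[
r^*=\max\left\{(1+\sqrt\vartheta)^2,\ \frac{e^{(1-\vartheta)\rho}-1}{\rho}\right\},
\]
where the second entry is $1-\vartheta$ if $\rho=0$. For $r>r^*$, BSS is model consistent uniformly over $\cG_s^a$. For $r<r^*$, the minimax error probability tends to one.
\end{corollary}

Indeed, here $s/n\to0$, $\Nl/n\to(1+\sqrt\vartheta)^2/r$ and $\Ng/n\to(1-\vartheta)\rho/\log(1+\rho r)$, the last limit being $(1-\vartheta)/r$ if $\rho=0$. When $n=\lfloor p^k\rfloor$, the boundary $r=1$ thus holds for all $s=p^{o(1)}$, and it moves as soon as $s$ is a positive power of $p$.

\begin{remark}[The cost of unknown magnitudes]\label{rem:price}
Take $a=1$ and $s=\lfloor p^\vartheta\rfloor$ with $0<\vartheta<1$. Then $n^*\sim(2/\vartheta-1)s$. If the non-zero coefficients are known to equal one, then $n\ge(1+\delta)(2/\vartheta-2)s$ already suffices. To see this, note that maximum likelihood prefers a given model with $m$ false variables to the truth with probability at most $\E\exp(-m\chi^2_n/4)=(1+m/2)^{-n/2}$. There are $e^{o(s)}$ models with $m\le s/\log^2p$. The others number at most $e^H$ and have $\log(1+m/2)\sim\log s$. A union bound gives the claim.
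\end{remark}

\noindent\textbf{Comparison with earlier work:}
For independent design, the necessary conditions of \citet{wang} and the sufficient conditions of \citet{rad} have the same general form as $n^*$. They differ from each other by constant factors, and the latter carry a side condition. \citet{nt} list the location of the transition for $a\gtrsim1$ as open. Theorems \ref{thm:upper} and \ref{thm:lower} locate it for known $s$.

Each term of $N^*$ has appeared before in a narrower setting. The constant $(1+\sqrt\vartheta)^2$ is known from rare and weak signal models \citep{genovese} and from the sequence model \citep{butucea,stoev}. For regression with $s\log(p/s)=o(n)$, it is implicit in the nearly matching Hamming risk bounds of \citet{nt}. The term $\Ng$ is the threshold of \citet{jin} for fixed $s$ and $a$. It is also the all-or-nothing threshold for almost exact recovery of binary vectors \citep{gz,rxz}. \citet{scarlett} obtain sharp thresholds with strong converses for discrete coefficients under several scalings. For equal magnitudes their converse is $\max_\ell 2\log\binom{p-s+\ell}{\ell}/\log(1+\ell a^2)$, which has neither the $\sqrt{\log s}$ in $\Nl$ nor the additive $s$.

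For correlated design, \citet{guo} show that BSS is robust to dependence. \citet{wainwright} and \citet{gao} show that it succeeds once $n\gtrsim\max\{a^{-2}\log p,H\}$, and they give lower bounds. Their covariance assumption conditions on only $s$ variables at a time, so it admits designs outside our class, and \citet{gao} also treat unknown $s$. On $\cG_s^a$, Theorem \ref{thm:upper} gives the exact constant. It also improves the order of their upper bound when $s=o(p)$ and $sa^2\to\infty$.

\section{Attaining the threshold with computational efficiency}\label{sec:alg}

In this section $\Sigma=I_p$ and $s=o(p)$. Both ETS and the method of \citet{nt} estimate $\beta$ on one subsample and screen on the other. This preserves the optimal constant when the first subsample is negligible, which calls for $s\log(p/s)=o(n)$. To go beyond that range we use the whole sample in every stage.

\subsection{The algorithm}

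Let $\HT(z)$ keep the $s$ entries of $z$ that are largest in magnitude, breaking ties arbitrarily, and set the rest to zero. We combine the square-root LASSO \citep{belloni} with iterative hard thresholding \citep{blumensath}.

\medskip\noindent\textbf{Algorithm 1.} Input: $X$, $Y$ and $s$.
\begin{enumerate}
\item With $\lambda=\sqrt{2\log(p/s)}$, find $\hat\theta$ that minimizes $\norm{Y-X\theta}+\lambda\norm\theta_1$ up to an additive error of one.
\item Let $D_0$ index the $s$ largest values of $|\hat\theta_j|$. Let $\theta^0\in\R^p$ be the least squares estimate supported on $D_0$.
\item Perform $\lceil\log n\rceil$ iterations of $\theta^{t+1}=\HT\{\theta^t+X^\top(Y-X\theta^t)/n\}$.
\end{enumerate}
Output: the support $\widehat\cS_{\rm alg}$ of the last iterate.

\subsection{Model consistency of the algorithm}

\begin{theorem}\label{thm:alg}
Fix $\delta\in(0,1)$, and let $\Sigma=I_p$ and $s=o(p)$. If
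\[
n\ge(1+\delta)\,n_{\rm alg},\qquad n_{\rm alg}=\max\big\{\Nl,\ 2(s+a^{-2})\log(p/s)\big\},
\]
then $\sup_{\beta\in\cM_s^a}\pr_\beta(\widehat\cS_{\rm alg}\ne\cS(\beta))\to0$.
\end{theorem}

The error $\norm{\hat\theta-\beta}$ need not tend to zero here. It is, however, essentially a uniform shrinkage of the true coefficients, and the refit in Step 2 removes it. Our analysis of Step 1 follows the Gaussian comparison method of \citet{toh}. Sharp recovery by hard thresholding under a restricted isometry condition is due to \citet{ndaoud}. We need such a condition only for supports close to $\cS(\beta)$. The proof is in Section \ref{app:alg}.

\subsection{Discussion on optimality}

The ratio of the second entry of $n_{\rm alg}$ to the first is $(1+sa^2)(\sqrt{\log p}-\sqrt{\log s})/(\sqrt{\log p}+\sqrt{\log s})$. Hence $n_{\rm alg}\le(1+o(1))n^*$ whenever
\begin{equation}\label{eq:nogap}
sa^2\le\frac{2\sqrt{\log s}}{\sqrt{\log p}-\sqrt{\log s}}+o(1).
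\end{equation}
In this range Algorithm 1 has the optimal constant, by Theorem \ref{thm:lower}. For $s\asymp p^{1/4}$, for example, it covers $sa^2\le2$. The condition restricts only $a$, and $\norm\beta$ may be arbitrarily large. For large $sa^2$, the value $n_{\rm alg}$ is of order $s\log(p/s)$ and exceeds $n^*$. A computational barrier is conjectured in that regime \citep{gz}, and message passing also falls short of the statistical threshold there \citep{takeuchi}.

\section{Conclusion}

We have shown that exact support recovery with heterogeneous signals has the sharp threshold $n^*$ for every $s\le p/2$ and every signal strength. BSS attains it uniformly over $\cG_s^a$. For independent design with $s=o(p)$, a polynomial-time method attains it in the range \eqref{eq:nogap}.

Our results assume Gaussian data and known $s$. They are minimax over covariances, so a particular $\Sigma$ may allow recovery with fewer observations. We have not determined the behavior inside the critical window, or the best constant for efficient methods outside \eqref{eq:nogap}.

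\appendix
\section*{Supplementary material}

To prove a uniform statement, we fix an arbitrary sequence of parameters in the class and write $S=\cS(\beta)$. To prove a limit, it suffices to obtain it along a further subsequence of any given subsequence. We use the bounds $s\log(p/s)\le H\le s\log(ep/s)$ and three standard facts.

\begin{enumerate}
\item[(F1)] If $V\sim\chi^2_\nu$ and $0<u<1$, then
\[
\pr(|V/\nu-1|\ge u)\le2e^{-\nu u^2/8},\quad \pr(V\le u\nu)\le(eu)^{\nu/2},\quad \E e^{uV/2}=(1-u)^{-\nu/2}.
\]
\item[(F2)] Let $M$ be an $n\times d$ standard Gaussian matrix with $d\le n$. With probability at least $1-2e^{-t^2/2}$, all its singular values lie within $\sqrt d+t$ of $\sqrt n$ \citep{ds}.
\item[(F3)] Let $M\in\R^{n\times d}$, $\xi\in\R^n$ and $\zeta\in\R^d$ be independent and standard Gaussian, and let $\psi$ be continuous on the unit sphere of $\R^d$. For every $t$,
\[
\pr\Big(\min_{\norm v=1}\{\norm{Mv}+\psi(v)\}<t\Big)\le2\,\pr\Big(\norm\xi+\min_{\norm v=1}\{\ip\zeta v+\psi(v)\}\le t\Big).
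\]
This is the min-max inequality of \citet{gordon}, in the form given by \citet{toh}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Put $N=n-s\ge1$, $\eta=\delta/50$ and $c=\eta^4/1024$. Each competing model has the form $D=(S\setminus A)\cup B$, where $A\subseteq S$, $B\subseteq S^c$ and $|A|=|B|=m\ge1$. Let $h_m=m\log(ep/m)$, which increases with $m$. Call $D$ \emph{near} if $h_m\le cN$, and \emph{far} otherwise. The proof has three parts:
\begin{enumerate}
\item separate the effects of $A$ and $B$ by a deterministic lemma;
\item use $N\ge(1+\delta)\Nl$ to show that $R(D)>R(S)$ for all near $D$;
\item use $N\ge(1+\delta)N^*$ to show the same for all far $D$.
\end{enumerate}

\subsection{Separating the dropped and the added variables}

Write $X=Z\Sigma^{1/2}$, where $Z$ is standard Gaussian. With $e_j$ the coordinate vectors, set
\[
v_j=\Sigma^{1/2}e_j,\qquad g_j=\Sigma^{-1/2}e_j,\qquad\mu=\Sigma^{1/2}\beta,\qquad g(A)=\sum_{j\in A}\sgn(\beta_j)g_j .
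\]
Then $X_j=Zv_j$ and $Y=Z\mu+E$. Also $\ip{g_j}{v_l}$ is one if $j=l$ and zero otherwise. The Gram matrix of $(g_j)_{j\in S}$ is $(\Sigma^{-1})_{SS}\preceq I_s$. Hence, for all $v\in\R^p$ and $A\subseteq S$,
\begin{gather}
\sum_{j\in S}\ip v{g_j}^2\le\norm v^2,\qquad\norm{g(A)}^2\le|A|,\label{eq:bessel}\\
\ip{g(A)}\mu\ge a|A|,\qquad\ip{g(A)}{v_l}=0\quad(l\notin A).\label{eq:dual}
\end{gather}
Let $L_D=\spn\{v_j:j\in D\}$. For $B\subseteq S^c$ and $T\subseteq S$, define
\[
L_{B,T}=L_{S\cup B}+\spn\{g(T)\},\qquad U_{B,T}=L_{B,T}\ominus L_S .
\]
If $|B|=m\ge1$, then $\dim U_{B,T}\le m+1\le2m$.

\begin{lemma}\label{lem:split}
There is a constant $K$, depending only on $\eta$, with the following property. For each $B\subseteq S^c$ of size $m\ge1$, there is a family $\cF_B$ of at most $e^{Km}$ subsets of $S$ such that every $A\subseteq S$ of size $m$ contains some $T\in\cF_B$ with
\begin{equation}\label{eq:split}
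\norm{\Pi_{U_{B,T}}\,g(A\setminus T)}\le\eta\sqrt m .
\end{equation}
\end{lemma}

\begin{proof}
For each $T\subseteq S$, fix a $1/2$-net $\mathcal N_T$ of the unit sphere of $U_{B,T}$ with at most $5^{2m}$ points. For a unit vector $v$, let
\[
J(v)=\big\{j\in S:\ |\ip v{g_j}|>\eta/(4\sqrt m)\big\}.
\]
By \eqref{eq:bessel}, $|J(v)|\le16m/\eta^2$. Call $T\cup J$ a child of $T$ if $J\subseteq J(v)$ for some $v\in\mathcal N_T$. Each set has at most $5^{2m}2^{16m/\eta^2}$ children, and it is one of them. Let $\cF_B$ consist of the sets reachable from $\emptyset$ in at most $16/\eta^2$ such steps. Then $|\cF_B|\le e^{Km}$ for some $K=K(\eta)$.

Suppose that $T\subseteq A$ violates \eqref{eq:split}. Then some $v\in\mathcal N_T$ has $\ip v{g(A\setminus T)}>\eta\sqrt m/2$. The indices outside $J(v)$ contribute at most $\eta\sqrt m/4$ to this inner product. So $J=(A\setminus T)\cap J(v)$ satisfies
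\[
|J|^{1/2}\ge\norm{g(J)}\ge\ip v{g(J)}>\eta\sqrt m/4 .
\]
The child $T\cup J$ is contained in $A$ and has more than $\eta^2m/16$ new elements. Starting from $T=\emptyset$, we can repeat this step fewer than $16/\eta^2$ times. The set at which we stop belongs to $\cF_B$ and satisfies \eqref{eq:split}.
\end{proof}

\subsection{Near models}

We may assume that a near model exists, so that $cN\ge h_1>\log p$. Every near model has $m\le cN$. For each such $m$ there are at most $\binom pm^2\le e^{2cN}$ models, so there are at most $e^{3cN}$ near models in all.

\medskip\noindent\textbf{Step 1: least squares contrasts.}
Let $L\subseteq\R^p$ be a fixed subspace of dimension at most $n$. Almost surely $Z$ is injective on $L$. For $\gamma\in L$, there is then a unique $q_L(\gamma)\in ZL$ such that
\[
\ip{q_L(\gamma)}{Zw}=\ip\gamma w\qquad\text{for all }w\in L .
\]
It is linear in $\gamma$ and does not depend on $E$. If $\norm\gamma=1$, then $q_L(\gamma)=z/\norm z^2$, where $z$ is the component of $Z\gamma$ orthogonal to $Z(L\cap\gamma^\perp)$. Since $Z\gamma$ is independent of that subspace,
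\begin{equation}\label{eq:qlaw}
\norm\gamma^2/\norm{q_L(\gamma)}^2\sim\chi^2_{n-\dim L+1}\qquad(\gamma\ne0).
\end{equation}
If $\gamma\in L'\subseteq L$, then $q_{L'}(\gamma)$ is the projection of $q_L(\gamma)$ onto $ZL'$. Therefore
\begin{equation}\label{eq:pyth}
\norm{q_L(\gamma)-q_{L'}(\gamma)}^2=\norm{q_L(\gamma)}^2-\norm{q_{L'}(\gamma)}^2 .
\end{equation}

For each near $D$, choose $T$ by Lemma \ref{lem:split} and define the deterministic objects
\[
L=L_{B,T},\quad L_0=L_S+\spn\{g(T)\},\quad
\gamma=\frac{\Pi_Lg(A)}{\sqrt m},\quad\gamma_0=\frac{g(T)+\Pi_{L_S}g(A\setminus T)}{\sqrt m}.
\]
Here $\gamma_0\in L_0\subseteq L$ and $\gamma-\gamma_0=\Pi_{U_{B,T}}g(A\setminus T)/\sqrt m$. Hence
\[
\norm\gamma\le1,\qquad\norm{\gamma-\gamma_0}\le\eta,\qquad\norm{\gamma_0}\le1+\eta .
\]
Put $q=q_L(\gamma)$, $q_0=q_{L_0}(\gamma_0)$ and $W=\norm{\Pi_{ZL\ominus ZL_S}E}$. Note that $q_0$ is indexed by $(A,T)$ alone, and $W$ by $(B,T)$ alone.

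Let $R_L=\norm{Y-\Pi_{ZL}Y}^2$, so that $R(S)-R_L=W^2$. By \eqref{eq:dual}, the vector $q\in ZL$ is orthogonal to $ZL_D$, and $\ip q{Z\mu}\ge a\sqrt m$. Thus
\[
a\sqrt m+\ip qE\le\ip qY\le\norm q\{R(D)-R_L\}^{1/2}.
\]
It follows that $R(D)\le R(S)$ implies
\begin{equation}\label{eq:key}
a\sqrt m\le|\ip{q_0}E|+|\ip{q-q_0}E|+\norm q\,W .
\end{equation}

\noindent\textbf{Step 2: the design.}
Let $(L',\gamma')$ be one of the four pairs $(L,\gamma)$, $(L,\gamma_0)$, $(L,\gamma-\gamma_0)$ and $(L_0,\gamma_0)$. The degrees of freedom $\nu$ in \eqref{eq:qlaw} lie in $[N-m,N+1]$, so $|\nu/N-1|\le c$. By (F1) with $u=\eta^2/4$,
\[
(1-\eta^2)\norm{\gamma'}^2\le N\norm{q_{L'}(\gamma')}^2\le(1+\eta^2)\norm{\gamma'}^2
\]
except with probability $2e^{-\eta^4N/256}=2e^{-4cN}$. These bounds therefore hold for all four pairs and all near models, except with probability $8e^{-cN}\le8/p$. On that event,
\begin{equation}\label{eq:design}
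\sqrt N\norm q\le1+\eta,\qquad\sqrt N\norm{q_0}\le(1+\eta)^2,\qquad\sqrt N\norm{q-q_0}\le5\eta .
\end{equation}
For the last bound, write $q-q_0=q_L(\gamma-\gamma_0)+\{q_L(\gamma_0)-q_{L_0}(\gamma_0)\}$. After multiplication by $\sqrt N$, the first term has norm at most $\eta(1+\eta)$. By \eqref{eq:pyth}, the second has norm at most $\sqrt2\,\eta(1+\eta)$.

\medskip\noindent\textbf{Step 3: the noise.}
Condition on $Z$. We claim that, with probability tending to one, all near models satisfy
\begin{equation}\label{eq:noise}
\begin{aligned}
|\ip{q_0}E|&\le\norm{q_0}\sqrt{2m}\,\big(\sqrt{\log s}+\eta\sqrt{\log p}\big),\\
|\ip{q-q_0}E|&\le2\norm{q-q_0}\sqrt{2m\log p},\\
W&\le(1+\eta)\sqrt{2m\log p}.
\end{aligned}
\end{equation}
Fix $m$. There are at most $(2s)^m$ pairs $(A,T)$ with $T\subseteq A$. By the Gaussian tail bound, the first line fails with probability at most $2(2p^{-\eta^2})^m$. There are at most $p^{2m}$ models, so the second fails with probability at most $2p^{-2m}$. Finally, there are at most $(e^Kp)^m$ pairs $(B,T)$ with $T\in\cF_B$, and $W^2$ is chi-squared with at most $2m$ degrees of freedom. Markov's inequality and the last part of (F1), with $u=1/(1+\eta)$, show that the third line fails with probability at most $\{e^K(1+1/\eta)p^{-\eta}\}^m$. Each of these bounds sums to $o(1)$ over $m\ge1$, which proves the claim.

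Substituting \eqref{eq:design} and \eqref{eq:noise} into \eqref{eq:key} gives
\begin{align*}
a\sqrt{N/2}&\le(1+\eta)^2\big(\sqrt{\log s}+\eta\sqrt{\log p}\big)+10\eta\sqrt{\log p}+(1+\eta)^2\sqrt{\log p}\\
&\le(1+17\eta)\big(\sqrt{\log p}+\sqrt{\log s}\big).
\end{align*}
Since $(1+17\eta)^2<1+\delta$, this contradicts $N\ge(1+\delta)\Nl$. So, with probability tending to one, $R(D)>R(S)$ for all near $D$.

\subsection{Far models}

For non-empty $A\subseteq S$ of size $m$, put
\[
u_A=\frac{g(A)}{\norm{g(A)}},\qquad\sigma_A^2=1+\ip{u_A}\mu^2,\qquad G_A=\frac{\ip{u_A}\mu Zu_A+E}{\sigma_A}.
\]
By \eqref{eq:bessel} and \eqref{eq:dual}, $\sigma_A^2\ge1+ma^2$. The vector $G_A$ is standard Gaussian and independent of $Z'=Z(I_p-u_Au_A^\top)$. Moreover $Y=\sigma_AG_A+Z'\mu$, and $X_l=Z'v_l$ for $l\notin A$. In particular,
\[
V_A:=\norm{(I_n-P_{S\setminus A})G_A}^2\sim\chi^2_{N+m}.
\]

\begin{lemma}\label{lem:ball}
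For $D=(S\setminus A)\cup B$, $t>0$ and $0\le\alpha<1$,
\[
\pr\big(R(D)\le tN,\ V_A\ge\alpha N\big)\le(1-\alpha)^{-m/2}\left(\frac{t\,e^{1-\alpha^2}}{1+ma^2}\right)^{N/2}.
\]
\end{lemma}

\begin{proof}
Condition on $Z'$. Let $\xi\in\R^N$ and $\xi'\in\R^m$ be the coordinates of $G_A$ in orthonormal bases of $\col(X_D)^\perp$ and $\col(X_D)\ominus\col(X_{S\setminus A})$. They are independent and standard Gaussian, and $V_A=\norm\xi^2+\norm{\xi'}^2$. The event $R(D)\le tN$ says that $\xi$ lies in a fixed ball $\mathcal B$ of radius $\sqrt{tN}/\sigma_A$. The volume of $\mathcal B$ is at most $(2\pi et/\sigma_A^2)^{N/2}$. Bound the indicator of $\{V_A\ge\alpha N\}$ by $\exp\{\alpha(V_A-\alpha N)/2\}$. The probability in question is then at most
\[
e^{-\alpha^2N/2}(1-\alpha)^{-m/2}\int_{\mathcal B}(2\pi)^{-N/2}e^{-(1-\alpha)\norm z^2/2}\,dz .
\]
The exponential in the integrand is at most one, which gives the result.
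\end{proof}

Write $b=sa^2$, and recall that $R(S)\sim\chi_N^2$. We will use
\begin{equation}\label{eq:hm}
h_m\le\frac msH+m\log\frac{es}m .
\end{equation}
After passing to a subsequence, either $b$ is bounded or $b\to\infty$.

\medskip\noindent\textbf{Case 1: $b$ is bounded.}
Here $N\ge\Nl\ge2s(\log p)/b$, so $s=o(N)$. A far model has $2m\log p\ge h_m>cN\ge2c(\log p)/a^2$, and hence $ma^2\ge c$. Put $\eta_1=\delta\log(1+c)/12$. By (F1), the event
\[
\mathcal E=\{R(S)\le(1+\eta_1)N\}\cap\{V_A\ge(1-\eta_1)N\text{ for all }A\}
\]
fails with probability at most $2^{s+1}e^{-\eta_1^2N/8}=o(1)$.

Since $m\log(es/m)\le s$, inequality \eqref{eq:hm} shows that there are at most $(2e)^se^{mH/s}$ models with a given $m$. By concavity of the logarithm and $N\ge(1+\delta)\Ng$,
\[
\frac N2\log(1+ma^2)\ge\frac ms\cdot\frac N2\log(1+b)\ge(1+\delta)\frac{mH}s .
\]
As $\delta/(1+\delta)\ge\delta/2$, far models therefore satisfy
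\[
e^{mH/s}(1+ma^2)^{-N/2}\le(1+c)^{-\delta N/4}=e^{-3\eta_1N}.
\]
Apply Lemma \ref{lem:ball} with $t=1+\eta_1$ and $\alpha=1-\eta_1$, for which $te^{1-\alpha^2}\le e^{3\eta_1}$. Summing over far models gives
\[
\pr\big(\mathcal E,\ R(D)\le R(S)\text{ for some far }D\big)\le s(2e)^s\eta_1^{-s/2}e^{-3\eta_1N/2}\to0 .
\]

\noindent\textbf{Case 2: $b\to\infty$.}
Let $y=m/s\in(0,1]$. We have $\sqrt y\log(e/y)\le2/\sqrt e$ and $s\le H/\log2$, so \eqref{eq:hm} gives $h_m\le3\sqrt y\,H$. A far model has $h_m>2cH/\log(1+b)$. Hence
\[
ma^2=yb\ge b':=\frac{c^2b}{3\log^2(1+b)} .
\]
Take $t=\log b$, and note that $\log\{b'/(et)\}\sim\log(1+b)$. By Markov's inequality, $\pr(R(S)>tN)\le1/t\to0$. Lemma \ref{lem:ball} with $\alpha=0$, summed over at most $e^H$ models, gives
\[
\pr\big(R(D)\le tN\text{ for some far }D\big)\le\exp\Big\{H-\frac N2\log\frac{b'}{et}\Big\}\le\exp\{-(\delta-o(1))H\}.
\]
This tends to zero because $H\ge\log p$.

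In both cases, with probability tending to one, $R(D)>R(S)$ for all far $D$. Together with the result for near models, this proves the theorem. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $\pi_n=\sup_{\widehat\cS}\inf_{\beta\in\cM_s^a}\pr_\beta(\widehat\cS=\cS(\beta))$, where randomized estimators are allowed. We must show that $\pi_n\to0$. Since observations can be discarded, $\pi_n$ is non-decreasing in $n$. We treat the global and the local terms separately and then combine them.

\subsection{The global term}

The next proof uses the change of measure of \citet{verdu}, which \citet{scarlett} applied to support recovery. Integrating out a continuous prior on the coefficients replaces $n$ by $n-s$.

\begin{proposition}\label{prop:glob}
Fix $\delta\in(0,1)$. If $s=o(p)$ and $n\le s+(1-\delta)\Ng$, then $\pi_n\to0$.
\end{proposition}

\begin{proof}
We may take $n=s+N$ with $N=\lfloor(1-\delta)\Ng\rfloor\ge0$. Here $H/s\to\infty$. Since $n\ge N+1\ge2(1-\delta)H/(sa^2)$, we have $na^2\ge1$ for large $p$. Fix $\eta\in(0,1)$ with $(1+\eta)^2(1-\delta)\le1-\delta/2$, and put $\bar b=(1+\eta)^2sa^2$. By concavity, $\log(1+\bar b)\le(1+\eta)^2\log(1+sa^2)$, so
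\begin{equation}\label{eq:cap}
N\log(1+\bar b)\le(2-\delta)H .
\end{equation}

Draw $S$ uniformly among the sets of size $s$, and draw the $\beta_j$, $j\in S$, independently and uniformly from $[a,(1+\eta)a]$. Let $f_D$ be the density of $Y$ given $X$ and $S=D$. Let $f_0$ be the density of $\sfN_n(0,(1+\bar b)I_n)$, and put $\Lambda=\log\{f_S(Y)/f_0(Y)\}$. For any estimator and any $t$,
\begin{equation}\label{eq:vh}
\pr(\widehat\cS=S,\ \Lambda\le t)\le e^{-H}\,\E\sum_D\int_{\{y:\,\widehat\cS(X,y)=D\}}e^tf_0(y)\,dy\le e^{t-H}.
\end{equation}

Bound the prior density of $\beta_S$ by $(\eta a)^{-s}$ and integrate over all of $\R^s$. This gives
\[
f_S(Y)\le(\eta a)^{-s}(2\pi)^{-N/2}\det(X_S^\top X_S)^{-1/2}e^{-R(S)/2}.
\]
Since $R(S)=\norm E^2-\norm{P_SE}^2$ and $\norm\beta^2\le\bar b$, it follows that
\begin{align*}
2\Lambda\le N\log(1+\bar b)&+s\log\frac{2\pi(1+\bar b)}{\eta^2na^2}+\log\frac{n^s}{\det(X_S^\top X_S)}\\
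&+\norm{P_SE}^2+\Big(\frac{\norm Y^2}{1+\norm\beta^2}-\norm E^2\Big).
\end{align*}
We bound the last four terms from above.

The second term is at most a constant times $s$, because $(1+\bar b)/(na^2)\le5$.

For the third, Gram--Schmidt gives $\det(X_S^\top X_S)=\prod_{i=0}^{s-1}V_i$ with $V_i\sim\chi^2_{n-i}$. We have $\prod_{i=0}^{s-1}n/(n-i)\le s^s/s!\le e^s$. By (F1), $\pr(\log\{(n-i)/V_i\}>u)\le e^{(1-u)/2}$ for $u>1$, so the positive part of $\log\{(n-i)/V_i\}$ has mean at most $3$. The positive part of the third term thus has mean at most $4s$.

The fourth term has mean $s$.

Given $\beta$, the fifth term is a sum of $n$ independent differences of squares of two standard normal variables with squared correlation $1/(1+\norm\beta^2)$. Its mean is zero, and its variance is
\[
\frac{4n\norm\beta^2}{1+\norm\beta^2}\le4s+4N\log(1+\bar b)\le4s+8H .
\]

As $s=o(H)$, these bounds and \eqref{eq:cap} give $\Lambda\le(1-\delta/2)H+o_\pr(H)$. Taking $t=(1-\delta/4)H$ in \eqref{eq:vh} shows that $\pr(\widehat\cS=S)\to0$ uniformly over estimators. The prior is supported on $\cM_s^a$, so $\pi_n\to0$.
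\end{proof}

\subsection{The local term}

As in \citet{wang}, we reveal part of the support. We keep the coefficients on that part unknown, so that each revealed variable uses up one observation.

\begin{proposition}\label{prop:loc}
Fix $\delta,\vartheta_0\in(0,1)$. If $s\ge p^{\vartheta_0}$, $sa^2\le\log^3p$ and $n\le s+(1-\delta)\Nl$, then $\pi_n\to0$.
\end{proposition}

\begin{proof}
We may take $n=s+\lfloor(1-\delta)\Nl\rfloor$. Put $s_0=\lceil s/\log^3p\rceil$ and $d=n-s+s_0$. Since $\Nl\ge2s/\log^2p$,
\begin{equation}\label{eq:d}
d=(1-\delta+o(1))\Nl,\qquad\log p=o(d),\qquad\log s_0\sim\log s .
\end{equation}

\emph{Step 1: reduction.} Let $J=[s-s_0]$, and let $S'$ be a uniform subset of $J^c$ of size $s_0$. Draw $\beta_J\sim\sfN(0,\tau^2I)$, put $\beta_j=a$ for $j\in S'$, and set the other coefficients to zero. Keep $p$ fixed and let $\tau\to\infty$. Then $\pr(\beta\notin\cM_s^a)\to0$.

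Write $Y'=a\sum_{j\in S'}X_j+E$. Let the columns of $Q\in\R^{n\times d}$ be an orthonormal basis of $\col(X_J)^\perp$, chosen as a function of $X_J$. Then
\[
Y=X_J\{\beta_J+(X_J^\top X_J)^{-1}X_J^\top Y'\}+QQ^\top Y' .
\]
The total variation distance between $\sfN(0,\tau^2I)$ and any fixed translate of it tends to zero as $\tau\to\infty$. Condition on $(S',X,E)$ and apply dominated convergence. It follows that the distance between the laws of $(S',X,Y)$ and $(S',X,X_J\beta_J+QQ^\top Y')$ also tends to zero.

Under the second law, the data are a function of $(Q^\top X_{J^c},Q^\top Y')$ and of $(X_J,\beta_J,P_JX_{J^c})$. The latter triple is independent of $(S',Q^\top X_{J^c},Q^\top E)$, so it only randomizes the estimator. Hence $\pi_n$ is at most the Bayes probability of recovering $S'$ from $(\tilde X,\tilde Y)$ in the model
\[
\tilde Y=a\sum_{j\in S'}\tilde X_j+\tilde E ,
\]
where $\tilde X\in\R^{d\times(p-s+s_0)}$ and $\tilde E\in\R^d$ are independent and standard Gaussian.

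\emph{Step 2: a better-fitting exchange.} The Bayes rule in this model minimizes $\norm{\tilde Y-a\sum_{j\in D}\tilde X_j}$ over sets $D$ of size $s_0$. Given $S'$ and $\tilde E$, the variables $\zeta_j=\ip{\tilde X_j}{\tilde E}/\norm{\tilde E}$ are independent standard normals. They are also independent of the components of the $\tilde X_j$ orthogonal to $\tilde E$. Let $j$ minimize $\zeta_j$ over $S'$, and let $l$ maximize $\zeta_l$ over the other $p-s\ge p/2$ indices. The maximum of $k$ independent standard normals is $(1+o_\pr(1))\sqrt{2\log k}$, so \eqref{eq:d} gives
\[
\Delta:=\zeta_l-\zeta_j=(1+o_\pr(1))\big(\sqrt{2\log p}+\sqrt{2\log s}\big)=(1+o_\pr(1))\,a\sqrt{\Nl}.
\]
Also $\norm{\tilde X_j-\tilde X_l}^2-\Delta^2$ has the law of $2\chi^2_{d-1}$, and $\Delta^2=o_\pr(d)$. Replacing $j$ by $l$ changes the squared residual by
\[
a^2\norm{\tilde X_j-\tilde X_l}^2-2a\norm{\tilde E}\Delta=2a^2d\,\big\{1-(1-\delta)^{-1/2}+o_\pr(1)\big\}.
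\]
This is negative with probability tending to one, and in that case the Bayes rule errs.
\end{proof}

\subsection{Completion of the proof}

Write $b=sa^2$. After passing to a subsequence, either $s=o(p)$ or $s/p$ is bounded away from zero.

\medskip\noindent\textbf{Case 1: $s=o(p)$.}
Condition (i) implies (ii), so assume (ii). If $\Nl\le(1+\delta)\Ng$ along a subsequence, then $n\le s+(1-\delta^2)\Ng$ and Proposition \ref{prop:glob} applies. Otherwise, with $\vartheta=\log s/\log p$,
\[
1+\delta<\frac{\Nl}{\Ng}\le\frac{1+\sqrt\vartheta}{1-\sqrt\vartheta}\cdot\frac{\log(1+b)}b .
\]
The second factor is at most one, so $\sqrt\vartheta>\delta/3$. The first factor is at most $4\log p/\log2$, so $b\le\log^3p$ for large $p$. Since $N^*=\Nl$, Proposition \ref{prop:loc} applies.

\medskip\noindent\textbf{Case 2: $s/p$ is bounded away from zero.}
Now (i) holds, and $H\le Cs$ for a constant $C$. If $b\le\sqrt{\log p}$, then $\Ng/\Nl\le C(1+b)/\log p\to0$. If $b>\sqrt{\log p}$, then $\Ng/s\le2C/\log(1+b)\to0$. Thus $n^*\sim s+\Nl$, and $n\le(1-\delta/2)(s+\Nl)$ for large $p$.

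If $b\le\log^3p$ along a subsequence, Proposition \ref{prop:loc} applies with $\delta/2$. Otherwise $\Nl\le8s/\log^2p$, so $n\le s$ for large $p$. In that case we repeat Step 1 of the proof of Proposition \ref{prop:loc} with $s_0=1$. Since in fact $n\le(1-\delta/4)s\le s-1$ for large $p$, the matrix $X_J$ has rank $n$. The same translation argument, with $X_J^\top(X_JX_J^\top)^{-1}Y'$ as the shift, shows that the data become independent of $S'$ as $\tau\to\infty$. Hence $\pi_n\le1/(p-s+1)\to0$. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{app:alg}

The proof has three steps:
\begin{enumerate}
\item the set $D_0$ misses only a vanishing amount of signal;
\item the least squares estimate on $S$ is a fixed point of the iteration, with a margin;
\item the iteration contracts towards that fixed point.
\end{enumerate}
Put $c_1=1-(1+\delta)^{-1/2}$. The assumptions give $s=o(n)$ and $a^2\ge2(\log p)/n$. We begin with a deterministic lemma.

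\begin{lemma}\label{lem:ht}
Let $z,u\in\R^p$ and $0<c\le1$. Suppose that $\min_{j\in S}|z_j|>0$ and $\max_{l\notin S}|z_l|\le(1-c)\min_{j\in S}|z_j|$. Let $D$ be the set of $s$ indices kept by $\HT(z+u)$. Then
\begin{gather}
c^2z_j^2\le2(u_j^2+u_l^2)\qquad\text{for all }j\in S\setminus D,\ l\in D\setminus S,\label{eq:pair}\\
\norm{\HT(z+u)-\HT(z)}\le(1+2/c)\norm{u_{S\cup D}}.\label{eq:lip}
\end{gather}
\end{lemma}

\begin{proof}
Since $|z_j+u_j|\le|z_l+u_l|$, we have $c|z_j|\le|z_j|-|z_l|\le|u_j|+|u_l|$. This gives \eqref{eq:pair}. Now match $S\setminus D$ with $D\setminus S$ and use $|z_l|\le|z_j|$. Summing \eqref{eq:pair} over the matched pairs gives $\norm{z_{S\triangle D}}\le(2/c)\norm{u_{S\triangle D}}$. The left side of \eqref{eq:lip} is at most $\norm{u_D}+\norm{z_{S\triangle D}}$.
\end{proof}

\noindent\textbf{Step 1: the square-root LASSO.}
Apply (F3) to $M=[E,X]$ with $\psi(v)=\lambda\norm{v_{S^c}}_1$, where $S^c=[p]\setminus S$ indexes columns of $X$. For unit $v$ we have $\ip\zeta v+\psi(v)\ge-\norm{\tilde\zeta}$, where $\tilde\zeta$ is obtained from $\zeta$ by replacing $\zeta_l$ with $(|\zeta_l|-\lambda)_+$ for $l\in S^c$. Since $\E(|\zeta_l|-\lambda)_+^2\le e^{-\lambda^2/2}=s/p$, we get $\E\norm{\tilde\zeta}^2\le2s+1=o(n)$. By homogeneity,
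\begin{equation}\label{eq:gordon}
\norm{E-Xw}+\lambda\norm{w_{S^c}}_1\ge(1-o_\pr(1))\sqrt{n(1+\norm w^2)}\qquad\text{uniformly in }w\in\R^p .
\end{equation}

Put $\kappa=s\lambda^2/n\le1/(1+\delta)$, and define
\begin{align*}
F(w)&=n^{-1/2}\big\{\norm{E-Xw}+\lambda\norm{\beta+w}_1-\lambda\norm\beta_1\big\},\\
\Psi(w)&=\sqrt{1+\norm w^2}+\lambda n^{-1/2}\ip{\sgn(\beta)}w .
\end{align*}
The gradient of $\Psi$ vanishes at $w^*=-\lambda(n-s\lambda^2)^{-1/2}\sgn(\beta)$, where $\norm{w^*}^2\le1/\delta$ and $\Psi(w^*)=\sqrt{1-\kappa}$. The assumption on $n$ gives $n-s\lambda^2\ge(1+\delta)\lambda^2/a^2$, so $|w_j^*|\le(1-c_1)a$. Hence $\theta^*=\beta+w^*$ has the same support and signs as $\beta$, and $|\theta_j^*|\ge c_1|\beta_j|$.

We have $\norm{\beta+w}_1-\norm\beta_1\ge\norm{w_{S^c}}_1+\ip{\sgn(\beta)}w$, with equality at $w^*$. By the law of large numbers, $F(w^*)=\Psi(w^*)+o_\pr(1)$. Writing $\hat w=\hat\theta-\beta$ and using \eqref{eq:gordon},
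\[
\Psi(\hat w)-o_\pr(1)\sqrt{1+\norm{\hat w}^2}\le F(\hat w)\le F(w^*)+n^{-1/2}=\Psi(w^*)+o_\pr(1).
\]
Also $\Psi(w)\ge(1-\sqrt\kappa)\sqrt{1+\norm w^2}$, and $1-\sqrt\kappa\ge c_1$. So $\norm{\hat w}\le2/c_1$ with probability tending to one, and $\Psi(\hat w)\le\Psi(w^*)+o_\pr(1)$. The Hessian of $\Psi$ is at least $(1+\norm w^2)^{-3/2}I_p$. Therefore $\norm{\hat\theta-\theta^*}=\norm{\hat w-w^*}=o_\pr(1)$.

Apply \eqref{eq:pair} with $z=\theta^*$, $u=\hat\theta-\theta^*$ and $c=1$, and sum over a matching of $S\setminus D_0$ with $D_0\setminus S$. This gives $\norm{\beta_{S\setminus D_0}}=o_\pr(1)$. So there is a deterministic sequence $\tau\to0$, which we may take to satisfy $\tau\ge s/n$, such that with probability tending to one
\begin{equation}\label{eq:D0}
\norm{\beta_{S\setminus D_0}}^2\le\tau,\qquad|D_0\setminus S|\le m_0:=\lfloor\tau/a^2\rfloor .
\end{equation}

\noindent\textbf{Step 2: the fixed point.}
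Let $\beta^\circ$ be the least squares estimate supported on $S$, and put $z=\beta^\circ+X^\top(Y-X\beta^\circ)/n$. Then $z_S=\beta_S^\circ$. Given $X_S$, the variables $z_j-\beta_j$, $j\in S$, are centered normal. By (F2), their variances are at most $(1+o_\pr(1))/n$. Given $(X_S,E)$, each $z_l$ with $l\notin S$ is centered normal with variance $R(S)/n^2=(1+o_\pr(1))/n$. Union bounds give
\[
\max_{j\in S}|z_j-\beta_j|+\max_{l\notin S}|z_l|\le(1+o_\pr(1))\frac{\sqrt{2\log s}+\sqrt{2\log p}}{\sqrt n}\le(1-c_1+o_\pr(1))\,a .
\]
So, with probability tending to one, $\max_{l\notin S}|z_l|\le a$ and $\min_{j\in S}|z_j|-\max_{l\notin S}|z_l|\ge c_1a/2$. With $c=c_1/3$, it follows that
\begin{equation}\label{eq:margin}
\min_{j\in S}|z_j|\ge ca,\qquad\max_{l\notin S}|z_l|\le(1-c)\min_{j\in S}|z_j| .
\end{equation}
In particular $\HT(z)=\beta^\circ$. The iteration can be written as
\[
\theta^{t+1}=\HT(z+u^t),\qquad u^t=(I_p-X^\top X/n)(\theta^t-\beta^\circ).
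\]

\noindent\textbf{Step 3: contraction.}
We work on the events \eqref{eq:D0} and \eqref{eq:margin}. If $m_0=0$, then $D_0=S$, every iterate equals $\beta^\circ$, and we are done. Suppose that $m_0\ge1$, and note that $m_0\log p\le\tau n/2$. For $B\subseteq S^c$, let $M_B=[E,X_{S\cup B}]$. There are at most $p^{3m_0}$ sets $B$ with $|B|\le3m_0$. Apply (F2) with $t^2=8m_0\log p$ to each of them. With probability at least $1-2/p$,
\begin{equation}\label{eq:rip}
\norm{M_B^\top M_B/n-I}\le C\sqrt\tau\qquad\text{whenever }|B|\le3m_0,
\end{equation}
where $C$ is an absolute constant. We work on this event too.

For $D\in\{D_0,S\}$, the least squares coefficients on $D$ differ from $\beta_D$ by
\[
(X_D^\top X_D)^{-1}X_D^\top(X_{S\setminus D}\beta_{S\setminus D}+E).
\]
By \eqref{eq:D0} and \eqref{eq:rip}, this vector has norm $O(\sqrt\tau)$. Hence $\norm{\theta^0-\beta^\circ}\le C'\sqrt\tau$ for an absolute constant $C'$.

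For $t\ge1$, let $D_t$ be the set of indices kept in forming $\theta^t$. We show by induction that, for large $p$ and all $t\ge0$,
\begin{equation}\label{eq:ind}
|D_t\setminus S|\le m_0,\qquad\norm{\theta^t-\beta^\circ}\le e^{-t}C'\sqrt\tau .
\end{equation}
This holds for $t=0$. Assume it for $t$. For any $B\subseteq S^c$ with $|B|\le m_0+1$, apply \eqref{eq:rip} to $B\cup(D_t\setminus S)$. This gives
\begin{equation}\label{eq:u}
\norm{u^t_{S\cup B}}\le C\sqrt\tau\,\norm{\theta^t-\beta^\circ}\le CC'\tau .
\end{equation}
Suppose that $|D_{t+1}\setminus S|>m_0$. Summing \eqref{eq:pair} over $m_0+1$ disjoint pairs, and using \eqref{eq:margin} and \eqref{eq:u}, we obtain
\[
c^4\tau\le c^4a^2(m_0+1)\le2(CC'\tau)^2 .
\]
This is impossible for large $p$, since $\tau\to0$. Thus $|D_{t+1}\setminus S|\le m_0$. Now \eqref{eq:lip} and \eqref{eq:u} give
\[
\norm{\theta^{t+1}-\beta^\circ}\le(1+2/c)\,C\sqrt\tau\,\norm{\theta^t-\beta^\circ}\le e^{-1}\norm{\theta^t-\beta^\circ},
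\]
which completes the induction.

At $t=\lceil\log n\rceil$, the bound \eqref{eq:ind} gives $\norm{\theta^t-\beta^\circ}\le C'\sqrt\tau/n<ca$. By \eqref{eq:margin}, $\theta^t$ is then non-zero at every index of $S$. It has at most $s$ non-zero entries, so its support is $S$. \qed

\end{document}
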